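# Full Relic Density and a Strong Electroweak Phase Transition at a Blind Spot of the Two-Singlet pNGB Dark Matter Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Standard Model extended by a $\mathcal Z_3$-symmetric complex singlet $S$ and a real singlet $\Phi$. In earlier work, the only viable point with a strong transition along the Higgs direction gave 2% of the observed dark matter, and a tree-level cancellation in direct detection was thought impossible. We show that the cancellation occurs on the surface $2\lambda_\Phi\lambda_{HS}=\lambda_{H\Phi}\lambda_{S\Phi}$, for any cubic coupling. In the thermal-mass approximation, and for any number of real singlets, we prove that a jump of the Higgs field forces a minimum scattering cross section unless a real singlet vanishes in one of the two phases. We use this exception to construct benchmarks with a 770 GeV pseudo-Nambu-Goldstone boson (pNGB), $\Omega h^2\simeq0.12$, and a tree-level cross section below $2\times10^{-52}\,\mathrm{cm}^2$. Variational bounds on the bounce action show that their electroweak transition nucleates, with $h/T_n>1.2$.

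## I. Introduction

Thermal freeze-out can explain the dark matter (DM) density $\Omega h^2=0.120$ [1], but the LZ experiment strongly restricts the accompanying scattering on nuclei [2]. A pNGB whose mass comes from a quadratic soft term avoids this problem, because its tree-level amplitude vanishes at zero momentum transfer [3].

A first-order electroweak transition is of interest for baryogenesis and gravitational waves (GWs). The minimal pNGB model has none [4]. A cubic term $S^3$ supplies a barrier but restores the scattering amplitude [5], and the points with a first-order electroweak transition in Ref. [6] have little DM. Blind spots can be tuned with several $U(1)$-breaking terms, although the electroweak step is then predominantly of second order [7]. A similar conflict affects the cancellation between degenerate scalars [8].

Other models avoid the conflict by separating the DM from the barrier. Ref. [9] obtains the full abundance with hard $U(1)$ breaking and no singlet vacuum expectation value (vev), so its DM is not a pNGB. Refs. [10,11] keep the quadratic soft term and add a second doublet, or a second complex singlet and a lepton.

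The closest work is that of Ghosh, Mukherjee and Mukherjee [12], who added a real singlet to the $\mathcal Z_3$ model. Three of their benchmarks have a strong transition along the Higgs direction. Two are excluded by direct detection, and the remaining one, BP1, has $\Omega h^2=0.0026$. They also state that no tree-level cancellation exists for $\mu_3\ne0$.

In this work we keep their Lagrangian and their pattern of vevs, and obtain three results:

1. The model has an exact tree-level blind spot.
2. If the real singlets are nonzero in both phases, the Higgs jump sets a lower bound on the scattering cross section.
3. If $\Phi$ condenses after the electroweak transition, then the full relic density, the blind spot and a nucleating strong transition can hold together.

To our knowledge, the last combination has not been obtained before for $\mathcal Z_3$ pNGB DM. Cancellation between mediators is a familiar idea [3,13], and the mechanism here is the tree-level threshold shift of Ref. [14] applied to a portal coupling. As in Refs. [9,15], we use the gauge-independent thermal-mass potential, whereas Ref. [12] used the full one-loop potential. All numbers are evaluations of closed formulae.

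Sections II and III describe the model and its constraints. Section IV treats the thermal history, Sec. V the DM, and Sec. VI the GW parameters. We conclude in Sec. VII. The appendices contain the bounds on the bounce action.

## II. The Model

The potential is

$$
\begin{aligned}
V_0={}&\mu_H^2|H|^2+\lambda_H|H|^4+\mu_S^2|S|^2+\lambda_S|S|^4+\mu_\Phi^2\Phi^2+\lambda_\Phi\Phi^4\\
&+\lambda_{HS}|H|^2|S|^2+\lambda_{S\Phi}|S|^2\Phi^2+\lambda_{H\Phi}|H|^2\Phi^2+\tfrac{\mu_3}{2}(S^3+S^{\dagger3}).
\end{aligned}\tag{1}
$$

Put $|H|^2=h^2/2$, $S=se^{i\vartheta}/\sqrt2$, $\Phi=\phi$ and $\kappa=-\mu_3/(2\sqrt2)>0$. With $X=(h^2,s^2,\phi^2)$ and $\mathbf m=(\mu_H^2,\mu_S^2,2\mu_\Phi^2)$,

$$
V_0=\tfrac12\mathbf m\cdot X+\tfrac14X^TLX-\kappa s^3\cos3\vartheta,\qquad
L=\begin{pmatrix}\lambda_H&\lambda_{HS}/2&\lambda_{H\Phi}\\ \lambda_{HS}/2&\lambda_S&\lambda_{S\Phi}\\ \lambda_{H\Phi}&\lambda_{S\Phi}&4\lambda_\Phi\end{pmatrix}.\tag{2}
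$$

The same form describes any number $N\ge0$ of real singlets with biquadratic couplings. Setting $\vartheta=0$ lowers both the potential and the gradient energy, so we do so from now on. As in Ref. [12], we assume that domain walls are removed by physics that does not otherwise affect the analysis.

The vacuum has $v_i=(v,v_s,v_\phi)$ all nonzero. The DM is the CP-odd component $\chi$ of $S$. Differentiating Eq. (2) gives its mass, the CP-even mass matrix, and the couplings $g_i=\partial_i\partial_\chi^2V_0$:

$$
m_\chi^2=9\kappa v_s,\qquad \mathcal M^2_{ij}=2v_iL_{ij}v_j-\tfrac13m_\chi^2\delta_{is}\delta_{js},\qquad g_i=\frac{\mathcal M^2_{is}+m_\chi^2\delta_{is}}{v_s}.\tag{3}
$$

Since $\mathcal M^2$ is positive definite, so is $L$.

Let $L'$ be $L$ with its $s$ row and column removed, and let $\ell=(L_{is})_{i\ne s}$. Define

$$
\rho=-(L'^{-1}\ell)_h,\qquad \hat\lambda_S=\lambda_S-\ell^TL'^{-1}\ell>0,\qquad x=m_\chi^2(\mathcal M^{-2})_{ss}>0.\tag{4}
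$$

Let $u$ be the $s$ column of $\mathcal M^{-2}$. The rows $i\neq s$ of $\mathcal M^2u=e_s$ give $v_iu_i=-(L'^{-1}\ell)_iv_su_s$. The remaining row gives $(2\hat\lambda_Sv_s^2-m_\chi^2/3)u_s=1$. Hence

$$
\frac{m_\chi^2}{v_s}(\mathcal M^{-2})_{hs}=\frac{x\rho}{v},\qquad \frac{3\kappa}{\hat\lambda_S}=\frac{2x\,v_s}{3+x}.\tag{5}
$$

Section V shows that the first quantity is the direct detection amplitude. For $N=1$,

$$
\rho=\frac{\lambda_{H\Phi}\lambda_{S\Phi}-2\lambda_\Phi\lambda_{HS}}{4\lambda_H\lambda_\Phi-\lambda_{H\Phi}^2}.\tag{6}
$$

We call the surface $\rho=0$ the blind spot.

## III. Theoretical and Experimental Constraints

Dimensionful numbers are in powers of GeV unless a unit is given. We write

$$
\lambda_{HS}=-2k,\quad\lambda_{H\Phi}=\epsilon p,\quad\lambda_{S\Phi}=-\epsilon q,\quad4\lambda_\Phi=\epsilon^2,\quad2\mu_\Phi^2=\epsilon w,\quad z=\epsilon\phi^2 .
$$

The blind spot is $pq=k$. Both of our benchmarks lie on it and have

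$$
v=246,\quad v_s=700,\quad\kappa=94,\quad\lambda_H=0.135,\quad\lambda_S=1,\quad k=0.064,\quad\epsilon=4\times10^{-4}.\tag{7}
$$

With $z_0=\epsilon v_\phi^2$, the minimisation conditions are

$$
\begin{aligned}
pz_0&=P\equiv kv_s^2-\lambda_Hv^2-\mu_H^2,\\
qz_0&=Q\equiv\mu_S^2+\lambda_Sv_s^2-kv^2-3\kappa v_s,\\
w&=qv_s^2-pv^2-z_0 .
\end{aligned}\tag{8}
$$

Whenever $P,Q>0$, they are solved on the blind spot by $q^2=kQ/P$ and $p=k/q$. Thus $\mu_H^2$ and $\mu_S^2$ remain free after the heavy spectrum is fixed. In the one-singlet model they would already be determined.

Table I lists our choices. Theorem 2 below selects $\mu_S^2$ from the interval shown, and every other statement holds throughout that interval. Here $\hat\lambda_H=\lambda_H-p^2=0.1291$, and Eq. (4) gives $\hat\lambda_S=\lambda_S-q^2$.

| | BPA | BPB |
|---|---|---|
| $\eta$ (defined in Sec. IV) | 1 | 1/4 |
| $T_n$ | 109 | 113 |
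| $\mu_H^2$ | −4375.7 | −4823.5 |
| $\mu_S^2$ | 12093–12843 | 15008–15758 |
| $q^2$ | 0.6984–0.7002 | 0.6939–0.6957 |
| $qw$ | 37530–37640 | 32400–32500 |
| $v_\phi$ | $3.00\times10^4$ | $3.02\times10^4$ |
| $m_{H_2}$ | 5.9–6.0 | 6.1–6.2 |

*Table I: Benchmark points.*

Up to relative corrections of order $\epsilon$, Eq. (3) gives

$$
m_{H_1}=125.3,\qquad m_\chi=769.5,\qquad m_{H_3}=885,\qquad\sin\theta=0.0287,
$$

where $H_1\simeq h\cos\theta+s\sin\theta$. The third CP-even state is $H_2\simeq\phi-0.004\,h+0.018\,s$. Its mass follows from $\det\mathcal M^2=4\epsilon z_0\hat\lambda_Hv^2(2\hat\lambda_Sv_s^2-3\kappa v_s)$. This light state lies outside the range scanned in Ref. [12].

- **Stability.** On the blind spot, completing the square gives, up to a constant,
$$
V_0=\tfrac14(z+w+ph^2-qs^2)^2+\tfrac14\hat\lambda_H(h^2-v^2)^2+\hat U(s),\tag{9}
$$
with $\hat U=\frac12(\mu_S^2+qw)s^2-\kappa s^3+\frac14\hat\lambda_Ss^4$. The function $\hat U$ has minima at $0$ and $v_s$, and a maximum at $s_{\rm top}=3\kappa/\hat\lambda_S-v_s\in(221,241)$. Also $\hat U(v_s)=v_s^3(\kappa/2-\hat\lambda_Sv_s/4)<-1.8\times10^9$. The vacuum minimises each term in Eq. (9), so it is the global minimum.

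- **Perturbative unitarity.** The largest eigenvalue of the quartic scattering matrix is close to $4\lambda_S=4$, well below $8\pi$.

- **Electroweak precision.** Shifts of the oblique parameters are proportional to squared mixing angles and are below $10^{-3}$.

- **Higgs observables.** The $H_1$ signal strength is about $0.999$. Production of $H_3$ is $8\times10^{-4}$ of the Standard Model rate. The $H_1H_2H_2$ vertex is of order $\epsilon v$, giving a branching ratio below $10^{-3}$. The state $H_2$ decays promptly and is too heavy to appear in $B$ decays. Its mixing is far below the LEP and $\Upsilon$ limits, which are of order $0.1$ [16].

## IV. Finite Temperature Effective Potential

At leading order, temperature replaces $\mathbf m$ by $\mathbf m(T)$. In our variables,

$$
m_H^2=\mu_H^2+c_hT^2,\qquad m_S^2=\mu_S^2+c_sT^2,\qquad w_T=w+c_wT^2,
$$

$$
c_h=0.40-\frac{\eta k}{6},\qquad c_s=\frac{\eta\lambda_S-k}{3},\qquad c_w=\frac p3-\frac{\eta q}{6}.\tag{10}
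$$

Here $0.40=(3g^2+g'^2)/16+y_t^2/4+\lambda_H/2$. Goldstone loops are included, and the $O(\epsilon)$ loop of $\Phi$ is dropped.

The factor $\eta$ multiplies the $S$ loop, and the standard approximation is $\eta=1$. We introduce it because $\chi$ is heavy in the broken phase, where the high-temperature expansion overstates its effect. At $T=113$, the transition found below changes the two $S$ masses from about $(127,127)$ to $(172,423)$. The exact entropy of a free boson is $(m^3/2\pi^2)\sum_nK_3(nm/T)/n$. It gives a drop of $(2\times0.366-0.323-0.113)T^3=0.30\,T^3$, against $1.15\,T^3$ at leading order. The ratio is $0.26$, so we carry out the construction for both $\eta=1$ and $\eta=1/4$.

### A. Transitions with all real singlets broken

**Theorem 1.** *Take Eq. (2) with any $N\ge0$, a vacuum as in Sec. II, and any $\mathbf m(T)$. Let $a$ and $b$ be local minima at the same temperature with $h_a=0<h_b$. If every real singlet is nonzero at both, then*

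$$
x|\rho|\ \ge\ \frac{3h_b^2}{v_s^2}.\tag{11}
$$

*Proof.* Set $Y=\mathbf m(T)+LX$. At a local minimum, $Y_i\ge0$ and $X_iY_i=0$ for $i\ne s$. In the $s$ direction, either $s>0$ and $Y_s=3\kappa s$, or $s=0$ and $Y_s\ge0$.

Let $\Delta$ denote the value at $b$ minus that at $a$. These conditions give $\Delta X_i\Delta Y_i\le0$ for $i\neq s$, and $\Delta X_s\Delta Y_s\le3\kappa\,\Delta s\,\Delta X_s$. Since $\Delta Y=L\Delta X$,

$$
\hat\lambda_S(\Delta X_s)^2\le\Delta X^TL\,\Delta X\le3\kappa\,\Delta s\,\Delta X_s .
$$

The middle term is positive, so $\Delta s\ne0$. Dividing and using Eq. (5) gives $s_a+s_b\le2xv_s/(3+x)$.

By hypothesis, $\Delta Y_i=0$ for every real singlet, while $\Delta Y_h\le0$. Solving the rows $i\neq s$ of $\Delta Y=L\Delta X$ gives

$$
h_b^2=\rho\,\Delta X_s+(L'^{-1})_{hh}\Delta Y_h\le|\rho|(s_a+s_b)^2 .
$$

Therefore $x|\rho|\ge h_b^2(3+x)^2/(4xv_s^2)\ge3h_b^2/v_s^2$. ∎

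On the blind spot, a Higgs jump across a tree-level barrier therefore needs $\phi=0$ in at least one phase.

### B. Strong first-order transition before $\Phi$ condenses

The thermal potential is $V=V_2+\frac12zD+\frac14z^2$, where

$$
\begin{aligned}
V_2&=\tfrac12m_H^2h^2+\tfrac12m_S^2s^2+\tfrac14\lambda_Hh^4+\tfrac14\lambda_Ss^4-\tfrac12kh^2s^2-\kappa s^3,\\
D&=w_T+ph^2-qs^2 .
\end{aligned}\tag{12}
$$

At $\phi=0$, the squared mass of $\phi$ is $\epsilon D$. Define $\lambda_-=\lambda_S-k^2/\lambda_H=0.96966$ and $M^2=m_S^2+km_H^2/\lambda_H$. Then

$$
V_2=\frac{(\lambda_Hh^2-ks^2+m_H^2)^2-m_H^4}{4\lambda_H}+U(s),\qquad U=\tfrac12M^2s^2-\kappa s^3+\tfrac14\lambda_-s^4 .\tag{13}
$$

The broken minimum of $V_2$ is

$$
s_+=\frac{3\kappa+\sqrt{9\kappa^2-4\lambda_-M^2}}{2\lambda_-},\qquad h_+^2=\frac{ks_+^2-m_H^2}{\lambda_H}.\tag{14}
$$

At $(h_+,s_+,0)$, the $h$ equation and Eq. (8) give

$$
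pD=\hat\lambda_H(v^2-h_+^2)-\hat c_hT^2,\qquad\hat c_h=c_h-pc_w=0.3980 .\tag{15}
$$

The mass parameters in Table I are defined by

$$
m_H^2(T_n)=250,\qquad m_S^2(T_n)=m_*^2\in[15800,16550].
$$

Table II evaluates Eqs. (14) and (15). Since $h_+$ decreases with $m_*^2$, the listed endpoints suffice for the inequalities we need.

| Point | $T$ | $m_*^2$ | $M^2$ | $s_+$ | $h_+^2$ | $pD$ |
|---|---|---|---|---|---|---|
| BPA, BPB | $T_n$ | 15800 | 15918.5 | 214.17 | 19894 | 516, 161 |
| BPA, BPB | $T_n$ | 16550 | 16668.5 | 208.30 | 18717 | 669, 314 |
| BPA | 90 | 15800 | 14041.0 | 227.05 | 33491 | 266 |
| BPB | 90 | 15800 | 14749.6 | 222.44 | 35347 | 25 |
| BPA | 0 | 16550 | 10768.7 | 245.61 | 61010 | −64 |
| BPB | 0 | 16550 | 13471.6 | 230.57 | 60932 | −54 |

*Table II: The intermediate phase $(h_+,s_+,0)$.*

The transition occurs when the least bounce action satisfies $S_3/T=\mathcal S$. The usual nucleation criterion is $\mathcal S=140$, while $\mathcal S\approx125$ describes completion for $\beta/H\sim10^3$. We cover both. We measure the strength at this temperature, because the phases that are degenerate at $T_c$ can differ from those that actually occur [17]. Our benchmarks do not have $h/T>1$ at $T_c$.

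**Theorem 2.** *Take either benchmark and any $\mathcal S\in[120,140]$, and let $T_1=300/\sqrt\eta$. There is an $m_*^2\in(15800,16550)$ for which the potential (12) has the following properties.*

1. *At $T_1$ the origin is the only stationary point. It remains a local minimum down to $T_n$.*
2. *Its decay action obeys $S_3/T>\mathcal S$ for $T_n<T\le T_1$, and $S_3/T=\mathcal S$ at $T_n$.*
3. *The transition leads to $(h_+,s_+,0)$, with $1.25<h_+/T_n<1.30$ for BPA and $1.21<h_+/T_n<1.25$ for BPB.*
4. *This phase has $S_3>10^7$ for $90\le T\le T_n$ and becomes unstable at some $T_\phi\in(0,90)$. The only lower local minimum is then the one connected to $(v,v_s,v_\phi)$.*

*Proof.* (1) Table I and Eq. (10) give $w_T>3.4\times10^4$ for $T\le T_1$. Also $m_H^2,m_S^2>0$ for $T\ge T_n$. The origin is therefore a local minimum on $[T_n,T_1]$, and the only stationary point there with $s=0$.

A stationary point with $s>0$ and $\phi=0$ needs $m_S^2\le9\kappa^2/(4\lambda_-)<2.1\times10^4$. But $m_S^2(T_1)>3.7\times10^4$.

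If $s>0$ and $\phi\ne0$, then $z=-D$, and the $s$ equation becomes

$$
\mu_S^2+qw+\eta\Big(\frac{\lambda_S}3-\frac{q^2}6\Big)T^2-3\kappa s+\hat\lambda_Ss^2=0 .\tag{16}
$$

At $T_1$ its constant term exceeds $6.69\times10^4$, while $9\kappa^2/(4\hat\lambda_S)<6.64\times10^4$. It has no real root.

(2) Appendix A proves the statement for bounces with $\phi\equiv0$. Appendix B shows that any other bounce has $S_3>9.4\times10^4>150\,T_1$.

(3) By (2), the critical bubble has $\phi\equiv0$. At $T_n$, the nonzero minimum on the $s$ axis is unstable in $h$, because $ks^2>m_H^2$ there. The only local minimum of $V_2$ besides the origin is therefore Eq. (14). It is lower than the origin, since $M^2<2\kappa^2/\lambda_-=18225$. Table II gives $D>0$ and $136.8<h_+<141.1$.

(4) For $T\le T_n$ we have $M^2>10^4$, and so

$$
\gamma\equiv-\frac{ds_+^2}{dT^2}=\frac{c_s+kc_h/\lambda_H}{\lambda_-}\left(1+\frac{3\kappa}{\sqrt{9\kappa^2-4\lambda_-M^2}}\right)>0.61 .
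$$

Equation (15) then gives

$$
\frac{d(pD)}{dT^2}=\frac{\hat\lambda_H}{\lambda_H}(c_h+k\gamma)-\hat c_h>0.956\times0.428-0.399>0 .
$$

By Table II, $D$ has exactly one zero $T_\phi$, and it lies in $(0,90)$. Appendix B bounds the action for $T\ge90$.

Below $T_\phi$ we have $m_H^2<0$. Every point with $s=0$ has $V\ge-m_H^4/(4\lambda_H)$, which is above the value at $(h_+,s_+,0)$. No local minimum with $s>0$ and $\phi=0$ remains. A lower minimum must therefore have $z=-D$, with $s$ the larger root of Eq. (16) and

$$
h^2=v^2-\hat c_hT^2/\hat\lambda_H .\tag{17}
$$

This branch ends at the vacuum when $T=0$. ∎

The thermal history is thus $(0,0,0)\to(h,s,0)\to(h,s,\phi)$. The first step breaks the electroweak symmetry while $s\approx210$. The second moves $s$ to about 700. This makes $\chi$ heavy, closes $\chi\chi\to H_3H_3$, and turns on the $\Phi$ exchange that cancels scattering.

### C. Reheating

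The second step releases energy, so we estimate whether the broken phase survives it. Equation (9) bounds the released potential energy by

$$
1.8\times10^9<\Delta V_0\le\frac\kappa4(v_s-s_{\rm top})^3+\Big(\frac{\hat c_h^2}{\hat\lambda_H}+c_w^2\Big)\frac{T_\phi^4}{4}<2.7\times10^9 .
$$

Assume instantaneous reheating of an ideal gas, with $g_*\le109.75$ before the step and $100\le g_*\le109.75$ after it. Energy conservation gives $80<T_{\rm rh}<112$. Equation (17), which does not depend on $\eta$, then gives $h/T_{\rm rh}>1.3$. Since $T_{\rm rh}$ is well above the freeze-out temperature of about 33 GeV, the standard relic calculation applies.

## V. Dark Matter Phenomenology

At squared centre-of-mass energy $\hat s$, all $s$-channel exchange is described by $R=(\hat s-\mathcal M^2)^{-1}g$. At threshold, $R_h=-2.499\times10^{-5}$ and $R_s=1.2385\times10^{-3}$. The amplitude into longitudinal gauge bosons is

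$$
\mathcal F=\frac{\hat s|R_h|}{v}=\frac{2k\,\hat s(\hat s+m_\chi^2)}{(\hat s-m_{H_1}^2)(\hat s-m_{H_3}^2)}=0.2406 .\tag{18}
$$

We quote rates in units of $\sigma_0=\mathcal F^2/(64\pi m_\chi^2)=4.86\times10^{-10}$.

For Standard Model final states, $\sigma v=2R_h^2\Gamma_h(\sqrt{\hat s})/\sqrt{\hat s}$, where $\Gamma_h$ is the width of a Higgs boson of mass $\sqrt{\hat s}$ [18]. With $r=m^2/\hat s$ for the final particle, the tree-level weight for $ZZ$ is $\sqrt{1-4r}\,(1-4r+12r^2)$. The weight for $WW$ is twice this expression, and that for $t\bar t$ is $12r(1-4r)^{3/2}$.

For scalar final states, let $\beta_{ij}$ be the two-body phase-space factor, and let subscripts on $V$ denote derivatives of $V_0$. Then

$$
\sigma v=\frac{\beta_{ij}\,\mathcal F_{ij}^2}{32\pi(1+\delta_{ij})m_\chi^2},\qquad
\mathcal F_{ij}=V_{ij\chi\chi}+\sum_aR_aV_{aij}+\frac{4g_ig_j}{m_i^2+m_j^2-4m_\chi^2}.\tag{19}
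$$

The vertices follow by rotating $V_{hhh}=6\lambda_Hv$, $V_{hhs}=-2kv_s$, $V_{hss}=-2kv$, $V_{sss}=6\lambda_Sv_s-6\kappa$, $V_{ss\phi}=-2\epsilon qv_\phi$, $V_{hh\chi\chi}=-2k$ and $V_{ss\chi\chi}=2\lambda_S$ to the mass basis.

| Channel | Three terms of $\mathcal F_{ij}$ | $\sigma v/\sigma_0$ |
|---|---|---|
| $WW$ | | 1.968 |
| $ZZ$ | | 0.979 |
| $t\bar t$ | | 0.140 |
| $H_1H_1$ | $-0.1262-0.1143-0.0011$ | 0.994 |
| $H_1H_3$ | $0.0611+0.0960-0.1249$ | 0.024 |
| $H_2H_3$ | $0.036+0.056-0.075$ | 0.006 |

*Table III: Annihilation at threshold for both benchmarks. The other open channels are negligible.*

The sum is $\sigma v=4.11\,\sigma_0=2.00\times10^{-9}$, or $2.3\times10^{-26}\,\mathrm{cm^3/s}$.

The dominant channels scale as $\mathcal F^2/(\hat s-2m_\chi^2)$, whose logarithmic slope in $\hat s$ is $-3.4$. The thermal average [19] is therefore $\langle\sigma v\rangle=\sigma v\,(1-5.1\,T/m_\chi)$. The closed channel $H_3H_3$ carries a Boltzmann factor $e^{-2(m_{H_3}-m_\chi)/T}\lesssim10^{-3}$ from freeze-out onward, and changes the abundance by less than 1%.

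With $g_*=90$, the standard freeze-out formulae [19] give

$$
x_f=\ln\frac{0.038\,M_{\rm Pl}m_\chi\langle\sigma v\rangle}{\sqrt{g_*x_f}}=23.2,\qquad
\Omega h^2=\frac{1.07\times10^9\,x_f}{\sqrt{g_*}M_{\rm Pl}\,\sigma v\,(1-2.55/x_f)}=0.12 .\tag{20}
$$

This is the observed abundance, within the roughly 10% accuracy of a tree-level freeze-out calculation. It is about 46 times that of BP1 in Ref. [12].

### A. Direct Detection Search

Nucleons couple only to $h$. For $m_\chi\gg m_N$ and $f_N=0.3$ [18],

$$
\sigma^{\rm SI}=\frac{f_N^2m_N^4}{4\pi v^2m_\chi^2}\mathcal A^2,\qquad
\mathcal A(t)=\big[(\mathcal M^2-t)^{-1}g\big]_h=\frac{m_\chi^2+t}{v_s}\big[(\mathcal M^2-t)^{-1}\big]_{hs}.
$$

The last equality uses Eq. (3). Equation (5) gives $\mathcal A(0)=x\rho/v$, so

$$
\sigma^{\rm SI}=5.9\times10^{-40}\,\mathrm{cm^2}\;(x\rho)^2\,(\mathrm{GeV}/m_\chi)^2 .\tag{21}
$$

Under the hypotheses of Theorem 1, it follows that

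$$
\sigma^{\rm SI}\ge5.3\times10^{-39}\,\mathrm{cm^2}\,\Big(\frac{h_b}{v_s}\Big)^4\Big(\frac{\mathrm{GeV}}{m_\chi}\Big)^2 .\tag{22}
$$

This bound is independent of the mediator masses and mixings. It applies to every electroweak jump across a tree-level barrier in the one-singlet model of Refs. [5,6]. As a check, BP3 of Ref. [12] has $\phi\ne0$ in both phases. Equation (22) gives $3.9\times10^{-47}\,\mathrm{cm^2}$ for it, consistent with the reported $6.8\times10^{-46}\,\mathrm{cm^2}$.

For $N=1$, evaluating the cofactor gives the full amplitude:

$$
\mathcal A(t)=v\,(m_\chi^2+t)\,\frac{4v_\phi^2(\lambda_{H\Phi}\lambda_{S\Phi}-2\lambda_\Phi\lambda_{HS})+\lambda_{HS}\,t}{\prod_i(m_{H_i}^2-t)} .\tag{23}
$$

On the blind spot it vanishes at $t=0$ for every $\mu_3$. For our benchmarks and $\sqrt{-t}<0.2$ GeV,

$$
\sigma^{\rm SI}\simeq1.4\times10^{-46}\,\mathrm{cm^2}\,\big(t/m_{H_2}^2\big)^2<2\times10^{-52}\,\mathrm{cm^2}.
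$$

The LZ limit at this mass is about $2\times10^{-47}\,\mathrm{cm^2}$ [2]. Since $x\simeq6$, Eq. (21) allows $pq$ to differ from $k$ by about 4%.

We have not computed loop corrections to $\mathcal A$, but we expect them to stay inside this band. The cancellation is between two contributions to the same operator $|H|^2|S|^2$, so loops confined to either sector dress both alike.

### B. Indirect Detection Search

Annihilation today proceeds mainly into $WW$ (48%), $ZZ$ (24%) and $H_1H_1$ (24%). Sommerfeld enhancement by $H_2$ is negligible, because $g_2^2/(16\pi m_\chi m_{H_2})\simeq10^{-3}$. The total rate of $2.3\times10^{-26}\,\mathrm{cm^3/s}$ is below the dwarf-galaxy limits, which are of order $10^{-25}\,\mathrm{cm^3/s}$ at this mass [20].

## VI. Gravitational Wave Spectrum

The trace-anomaly strength of the electroweak step is

$$
\alpha=\frac{30}{\pi^2g_*T_n^4}\Big[-V_2(h_+,s_+)+\tfrac14T_n^2(c_hh_+^2+c_ss_+^2)\Big].
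$$

With $g_*=109.75$, Table II gives $\alpha\simeq0.018$–$0.022$ for BPA and $0.011$–$0.014$ for BPB. Appendix A shows that $\beta/H_n<9\times10^3$, compared with $4\times10^7$ for BP1 of Ref. [12].

At wall velocity $v_w=1$, the sound-wave formula used in Ref. [12] then gives a peak $\Omega_{\rm sw}h^2>10^{-19}$. The same formula gives about $2\times10^{-24}$ for BP1. This lower estimate does not establish detectability, and we have not computed the signal from the second step.

## VII. Conclusion

The two-singlet $\mathcal Z_3$ model has an exact tree-level blind spot. When its real singlets are nonzero on both sides of a tree-level barrier, the Higgs jump enforces the minimum cross section (22). When $\Phi$ condenses only afterwards, the pNGB can be all of the DM, sit on the blind spot, and belong to the same multiplet that drives a nucleating transition with $h/T_n>1.2$. The benchmarks predict a weakly mixed scalar near 6 GeV and an unsuppressed indirect signal at 770 GeV.

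The thermal results are established for the thermal-mass potential, with the $S$ loop at full strength and at a quarter of it. A full one-loop treatment would shift the required $\mu_H^2$ and $\mu_S^2$, and we have not carried it out. The construction needs parameter choices at the level of a few per cent. Any application to baryogenesis must also include the entropy released in the second step.

## Appendix A: Bounces with $\phi\equiv0$

We use two published results.

First, let $K=\int d^3x\sum_i(\nabla\varphi_i)^2$ and $W=\int d^3x\,V$, with $V=0$ in the false vacuum. Every bounce has $S_3=K/3=-2W$. A least-action bounce exists whenever $V$ is negative somewhere, and its action satisfies [21]

$$
G\equiv S_3^{-2}=\sup\frac{-54\,W}{K^3},\tag{A1}
$$

where the supremum is over configurations that approach the false vacuum at infinity. We set $G=0$ if $V\ge0$.

Second, for one field with $V=\frac12m^2s^2-\kappa s^3+\frac14\lambda s^4$ and $y=\lambda m^2/(2\kappa^2)<1$, the action is given to 2% by [22]

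$$
\Sigma(m^2,\lambda)=\frac{4.85\,m^3}{\kappa^2}\left[1+\frac y4\Big(1+\frac{2.4}{1-y}+\frac{0.26}{(1-y)^2}\Big)\right].\tag{A2}
$$

For $y\geq1$ the action is infinite. We carry the 2% error through every inequality. For $y>0.894$, $\ln\Sigma$ is convex in $y$, with slope above 15.

In this appendix, $S_3$ and $G$ refer to $V_2$.

**Convexity.** For a fixed configuration, $W$ is affine in $(m_H^2,m_S^2)$. By Eq. (A1), $G$ is convex, and hence continuous, in these positive parameters. In particular, $G$ is convex in $T^2$.

**Choice of $m_*^2$.** Restricting Eq. (A1) to $h=0$ gives an upper bound on $S_3$. For $m_H^2\ge0$, dropping the Higgs gradient and mass terms and minimising over $h$ gives a lower bound. Thus

$$
0.98\,\Sigma(m_S^2,\lambda_-)\le S_3\le1.02\,\Sigma(m_S^2,\lambda_S).\tag{A3}
$$

The target $\mathcal ST_n$ lies in $[13080,15820]$. At the ends of the interval for $m_*^2$,

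$$
1.02\,\Sigma(15800,\lambda_S)=12750,\qquad0.98\,\Sigma(16550,\lambda_-)=16198 .
$$

By continuity, some $m_*^2$ in between gives $S_3(T_n)=\mathcal ST_n$.

**Temperatures $T\ge T_2$, where $T_2^2=\frac32T_n^2$.** Put $\bar s=(m_H^2/k)^{1/2}$. In this range,

- for BPA, $\bar s>200$ and $m_S^2>17650$;
- for BPB, $\bar s>208$ and $m_S^2>16190$.

In both cases $m_S^2-3\kappa\bar s+\lambda_S\bar s^2>0$ and $\bar s>3\kappa/(2\lambda_-)$. Hence $\min_hV_2$ increases for $s\ge\bar s$. For $s\le\bar s$, the minimum over $h$ is at $h=0$.

The replacement $(h,s)\to(0,\min(s,\bar s))$ therefore increases neither $K$ nor $W$. So $S_3$ equals the one-field action with coupling $\lambda_S$.

We have $m_S^2(T_2)-m_*^2\ge395.8$. Using Eq. (A3) and the convexity of $\ln\Sigma$,

$$
\frac{S_3(T_2)}{S_3(T_n)}\ge\frac{0.98\,\Sigma(16195.8,\lambda_S)}{1.02\,\Sigma(15800,\lambda_S)}=\frac{0.98\times18496}{1.02\times12500}>1.42>\sqrt2 .\tag{A4}
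$$

For $T\ge T_2$ we also have $d\ln\Sigma/d\ln T\ge15\,c_sT_2^2/\kappa^2>2$. The lower bound $0.98\,\Sigma/T$ therefore increases with $T$. It exceeds $\mathcal S$ already at $T_2$, because $1.42>\sqrt{3/2}$.

**Temperatures $T_n<T\le T_2$.** Put $\tau=T^2/T_n^2$. Equation (A4) says that $G(3/2)<G(1)/2$. Convexity gives $G(\tau)<(2-\tau)G(1)$, and so

$$
\tau G(\tau)<\tau(2-\tau)G(1)\le G(1).
$$

This is the statement $S_3/T>\mathcal S$.

**Bound on $\beta$.** Let $T_0$ be the temperature at which $m_H^2=0$. Then $1-\tau_0>0.049$ and $m_S^2(T_0)>15599$, so Eq. (A3) gives $S_3>7800$ as $T\to T_0$. Convexity bounds the slope of $G$ at $\tau=1$ by that of the chord from $\tau_0$:

$$
\frac{d\ln S_3}{d\ln T}\bigg|_{T_n}=-\frac{G'(1)}{G(1)}\le\frac{(15820/7800)^2-1}{0.049}<64 .
$$

Hence $\beta/H_n<140\times63<9\times10^3$.

## Appendix B: Bounces with $\phi\not\equiv0$

**Decay of the origin.** The field equation is $\nabla^2\phi=\epsilon(D+z)\phi$. Write $K_f=\int(\nabla f)^2$. Multiplying by $\phi$ and integrating gives

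$$
K_\phi\le\epsilon\int(qs^2-w_T)\phi^2\le\frac{\epsilon q^2}{4w_T}\int s^4\phi^2\le\frac{\epsilon q^2}{4w_T}\frac{K_s^2K_\phi}{C^3}.
$$

The second step uses $(qs^2-2w_T)^2\ge0$. The third uses Hölder's inequality and the Sobolev inequality $C\|f\|_6^2\le K_f$, with $C=3(\pi/2)^{4/3}$ [23]. Dividing by $K_\phi>0$, we find

$$
S_3\ge\frac{K_s}3\ge\frac{\sqrt3\,\pi^2}{2q}\sqrt{\frac{w_T}{\epsilon}}>9.4\times10^4 .
$$

**Decay of the intermediate phase.** For $T\le T_n$, the point $s_+$ is the global minimum of $U$. For $s\ge s_+>208$,

$$
\frac{d^2U}{d(s^2)^2}=\frac{\lambda_-}2-\frac{3\kappa}{4s}>0.144 .
$$

Put $\xi=\max(s^2-s_+^2,0)$ and $e=h^2-(ks^2-m_H^2)/\lambda_H$. Let $D_+$ and $V_+$ be the values of $D$ and $V$ in the intermediate phase. Then $U-U(s_+)\ge0.072\,\xi^2$ and $D\ge D_++pe-q\xi$. Therefore

$$
V-V_+\ge\tfrac14\lambda_He^2+0.072\,\xi^2+\tfrac12z(D_++pe-q\xi)+\tfrac14z^2\ge\tfrac12D_+z-\tfrac12z^2 ,
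$$

where the last step minimises over $e$ and $\xi$.

The potential $\frac12m^2\phi^2-\frac14\lambda\phi^4$ has bounce action $18.9\,m/\lambda$ [24]. For $90\le T\le T_n$, Table II and the monotonicity of $D_+$ give $D_+>300$. Equation (A1) then yields

$$
S_3\ge\frac{18.9\sqrt{\epsilon D_+}}{2\epsilon^2}>10^7 .
$$
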